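# A short proof that representations of conformal nets induce positive-energy group representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamo, Giorgetti and Tanimoto showed that every DHR representation of a conformal net induces a positive-energy representation of the Virasoro group, and also of the centrally extended loop group when the net extends a loop group net. We give a short proof of the whole theorem. The representation is defined by cutting a group element into two pieces, and multiplicativity follows in one line by looking at three points of the circle. Positivity of energy, which their proof takes from a theorem of Weiner, is proved directly by a dilation limit.

## 1. Previous results and what is new

Let $\rho$ be a representation of a conformal net, and let $\Gamma$ be the Virasoro group or a centrally extended loop group acting locally in the vacuum. Then $\rho$ represents each subgroup of $\Gamma$ supported in an interval. One has to glue these representations and show that the result has positive energy.

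**Gluing.** D'Antoni, Fredenhagen and Köster [DFK] implemented the Möbius group in every $\rho$, and all diffeomorphisms up to a centre-valued cocycle. Carpi [Ca] studied the case of Virasoro nets. Henriques [He] proved that $\Gamma$ is the colimit of its interval subgroups, by reducing to relations of length $3n$ for a cover by $n$ intervals and reordering these words. Gui [Gu, Theorem 2.2] obtained conformal covariance of all representations. Adamo, Giorgetti and Tanimoto [AGT, Theorems 4.2 and 5.1] treated both groups together. They fragment each element into three pieces, refragment three times to reorder a product, and track the cocycle through each step. They also mention a forthcoming proof by Carpi and Weiner for loop group nets, which I have not seen.

**Positivity.** This is Weiner's theorem [We], which [AGT] quotes. Its proof uses the double cover of the Möbius group inside $\mathrm{Diff}_+(S^1)$ and the stress-energy tensor smeared with nonsmooth functions [CW]. The extension to solitons in [DIT] also uses nonsmooth diffeomorphisms.

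**What is new.** The theorem is known. The contribution is a simpler proof of each half.

1. The gluing argument (§3) uses two pieces and never reorders them. It involves no cocycle computation, and does not need disjointly supported elements of $\Gamma$ to commute.
2. The positivity argument (§5) obtains the translations in $\rho$ as limits of dilates of a single localized one-parameter group. It needs no stress-energy tensor and no nonsmooth functions.

The gluing argument also extends to loop groups of arbitrary connected Lie groups (§6). None of the results above on non-vacuum representations is used.

## 2. Setting and statement

### Nets

Write $S^1=\mathbb R/2\pi\mathbb Z$. An *interval* is a nonempty, non-dense, connected open subset $I\subset S^1$, and $I'$ is the interior of its complement. Group representations are unitary and strongly continuous.

Let $(\mathcal A,U,\Omega)$ be a conformal net on $\mathcal H_0$, as in [AGT, §2.2]. We use the following standard properties; see [GF].

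- The von Neumann algebras $\mathcal A(I)$ increase with $I$ and commute for disjoint intervals.
- $U$ is a projective representation of $\mathrm{Diff}_+(S^1)$ with $U(g)\mathcal A(I)U(g)^*=\mathcal A(gI)$, and $U(g)\in\mathcal A(I)$ if $g$ is supported in $I$.
- On the Möbius group, $U$ is a true representation fixing $\Omega$. The rotation $R_t(\theta)=\theta+t$ acts by $e^{itL_0}$ with $L_0\ge0$.
- $\Omega$ is cyclic for each $\mathcal A(I)$ (Reeh–Schlieder).

A *DHR representation* $\rho$ is a family of unital normal representations $\rho_I$ of $\mathcal A(I)$ on one Hilbert space $\mathcal H_\rho$, with $\rho_J|_{\mathcal A(I)}=\rho_I$ for $I\subset J$. It is *factorial* if $\rho(\mathcal A)'':=\bigvee_I\rho_I(\mathcal A(I))$ is a factor. Recall that normal representations are strongly continuous on unitaries.

### Groups

The universal cover $\mathcal D$ of $\mathrm{Diff}_+(S^1)$ consists of the smooth maps $\phi:\mathbb R\to\mathbb R$ with $\phi'>0$ and $\phi(\theta+2\pi)=\phi(\theta)+2\pi$. The Virasoro group is $\mathrm{Vir}=\mathbb R\times\mathcal D$ with product
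$$
(s,\phi)(t,\psi)=(s+t+B(\phi,\psi),\ \phi\circ\psi),\qquad
B(\phi,\psi)=-\frac1{48\pi}\int_0^{2\pi}\log(\phi\circ\psi)'\;d\log\psi' .
$$
As in the setting of [AGT, §2.6], we regard $U$ as a representation of $\mathrm{Vir}$ in which the central $\mathbb R$ acts by scalars. Such a lift exists for every conformal net [Ca, FH].

For $G$ compact, simple, connected and simply connected, $\widetilde{LG}$ denotes the basic central extension of $LG=C^\infty(S^1,G)$ by $\mathbb T$.

Let $\Gamma$ be $\mathrm{Vir}$ or $\widetilde{LG}$, and let $Z$ be the central subgroup $\mathbb R$ or $\mathbb T$. For $p\in S^1$, let $\Gamma^p$ be the subgroup of elements *trivial near $p$*: the underlying diffeomorphism satisfies $\phi(\theta)=\theta$, or the underlying loop satisfies $\gamma(\theta)=e$, for $\theta$ near $p$. Put
$$
\operatorname{supp}g=\{p: g\notin\Gamma^p\},\qquad
\Gamma_I=\{g:\operatorname{supp}g\subset I\},\qquad
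\Gamma_{\rm loc}=\bigcup_I\Gamma_I=\bigcup_p\Gamma^p .
$$

The group $\Gamma$ is connected, simply connected and locally path-connected, and each $\Gamma_I$ is connected. For $\mathrm{Vir}$, both statements follow from convexity. For $\widetilde{LG}$, the first is in [PS, §4.4]. The second holds because $\pi_1(G)=0$ and $\mathbb T$ is connected.

As in [AGT], we use the classical **monodromy theorem** [Ch, Chapter II, §VII]. Let $\Phi$ be a continuous map from a neighbourhood of $1$ in a connected, simply connected, locally path-connected group to a topological group. If $\Phi(gh)=\Phi(g)\Phi(h)$ for all $g,h$ near $1$, then $\Phi$ agrees near $1$ with a continuous homomorphism defined on the whole group.

The universal cover $M\subset\mathcal D$ of the Möbius group is a simply connected semisimple Lie group. Hence $\mathrm{Vir}\to\mathcal D$ splits uniquely over it, and we regard $M$ as a subgroup of $\mathrm{Vir}$. Since $M$ has no nontrivial characters, $U|_M$ is the given Möbius representation. In particular, it fixes $\Omega$.

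### The theorem

Let $\pi_0$ be a representation of $\Gamma$ on $\mathcal H_0$ such that $Z$ acts by scalars and $\pi_0(\Gamma_I)\subset\mathcal A(I)$ for all $I$. One example is $(\Gamma,\pi_0)=(\mathrm{Vir},U)$.

**Theorem 1.** *Let $\rho$ be any DHR representation of $\mathcal A$.*

**(a)** *There is a unique representation $\pi_\rho$ of $\Gamma$ on $\mathcal H_\rho$ such that*
$$\pi_\rho(g)=\rho_I(\pi_0(g))\qquad\text{for all } I \text{ and all } g\in\Gamma_I .$$
*It takes values in $\rho(\mathcal A)''$, and $Z$ acts by the same scalars as in $\pi_0$. Every intertwiner from $\rho$ to $\rho'$ intertwines $\pi_\rho$ with $\pi_{\rho'}$.*

*Write $U_\rho$ for the representation obtained from $(\mathrm{Vir},U)$.*

**(b)** *For all $g\in\mathrm{Vir}$, all $I$ and all $x\in\mathcal A(I)$,*
$$U_\rho(g)\rho_I(x)U_\rho(g)^*=\rho_{gI}\big(U(g)xU(g)^*\big).\tag{1}$$
*If $\rho$ is factorial, the rotation by $2\pi$ acts by a scalar, and $U_\rho$ descends to a projective representation of $\mathrm{Diff}_+(S^1)$.*

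**(c)** *The generator $L_0^\rho$ of the rotations of $M$ in $U_\rho$ satisfies $L_0^\rho\ge0$.*

**(d)** *Let $\Gamma=\widetilde{LG}$, and assume $U(g)\pi_0(\gamma)U(g)^*=\pi_0(g\cdot\gamma)$, where $g\in\mathrm{Vir}$ acts on $\gamma\in\widetilde{LG}$ by reparametrization. Then $U_\rho$ and $\pi_\rho$ satisfy the same relation. Thus $(\gamma,t)\mapsto\pi_\rho(\gamma)e^{itL_0^\rho}$ is a positive-energy representation of $\widetilde{LG}\rtimes\mathbb R$.*

Another lift of the rotation group to $\mathrm{Vir}$ shifts $L_0$ and $L_0^\rho$ by the same constant. Since $L_0\Omega=0$, part (c) gives positivity for every lift that has positive generator in the vacuum.

## 3. Gluing with three points

Fix a smooth function $\chi:S^1\to[0,1]$. For $g\in\Gamma$ near $1$, with underlying loop $\gamma$ or diffeomorphism $\phi$, form the usual cut-off (cf. [DFK, He])
$$
\theta\mapsto\exp\big(\chi(\theta)\log\gamma(\theta)\big)
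\qquad\text{or}\qquad
\theta\mapsto\theta+\chi(\theta)\big(\phi(\theta)-\theta\big).
$$
The second map lies in $\mathcal D$ when $\phi$ is $C^1$-close to the identity. Lift the cut-off to $a\in\Gamma$ by a fixed continuous local section preserving $1$, and put $b=a^{-1}g$. We call $g=ab$ the *$\chi$-cut* of $g$.

Both pieces depend continuously on $g$ and equal $1$ when $g=1$. Moreover,
$$
\operatorname{supp}a\subset\operatorname{supp}g\cap\operatorname{supp}\chi,\qquad
\operatorname{supp}b\subset\operatorname{supp}g\cap\operatorname{supp}(1-\chi).\tag{2}
$$
Indeed, the cut-off is trivial outside the first intersection, and agrees with $\gamma$ or $\phi$ outside the second.

The following statement is essentially Henriques' colimit theorem.

**Proposition 2.** *The set $\Gamma_{\rm loc}$ generates $\Gamma$. Let $T$ be a topological group, and let $\sigma:\Gamma_{\rm loc}\to T$ be a map whose restriction to each $\Gamma_I$ is a continuous homomorphism. Then $\sigma$ extends uniquely to a continuous homomorphism $\Gamma\to T$.*

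*Proof.* Any two elements trivial near the same point lie in a common $\Gamma_I$. So $\sigma$ is a homomorphism on each $\Gamma^p$.

Fix three distinct points $p,q,r\in S^1$, and define $\Phi$ on the set $\Gamma^p\Gamma^q$ by
$$\Phi(ab)=\sigma(a)\sigma(b),\qquad a\in\Gamma^p,\ b\in\Gamma^q.\tag{3}$$
This is well defined: any other factorization has the form $(ak)(k^{-1}b)$ with $k\in\Gamma^p\cap\Gamma^q$, and $\sigma(k)$ cancels. By definition,
$$\Phi(agb)=\sigma(a)\Phi(g)\sigma(b)\qquad(a\in\Gamma^p,\ g\in\Gamma^p\Gamma^q,\ b\in\Gamma^q).\tag{4}$$

Choose cut-off functions with the following values.

| | near $p$ | near $q$ | near $r$ |
|---|---|---|---|
| $\chi_1$ | 0 | 1 | 1 |
| $\chi_2$ | 0 | 1 | 0 |

Let $W$ be a neighbourhood of $1$ on which both cuts are defined. The $\chi_1$-cut shows that $W\subset\Gamma^p\Gamma^q$. It also shows that $\Phi$ is continuous on $W$, since $\operatorname{supp}\chi_1$ and $\operatorname{supp}(1-\chi_1)$ each lie in an interval. If $g\in W\cap\Gamma_I$, both pieces lie in $\Gamma_I$ by (2). Hence
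$$\Phi=\sigma\quad\text{on }W\cap\Gamma_{\rm loc}.\tag{5}$$

For $j=1,2$, let $g_j=a_jb_j$ be the $\chi_j$-cut of an element $g_j$. Take $g_1,g_2$ so close to $1$ that $b_1a_2\in W$. By (2), *both $b_1$ and $a_2$ lie in $\Gamma^r$*. So (4) and (5) give
$$
\Phi(g_1g_2)=\sigma(a_1)\,\Phi(b_1a_2)\,\sigma(b_2)
=\sigma(a_1)\sigma(b_1)\sigma(a_2)\sigma(b_2)=\Phi(g_1)\Phi(g_2).\tag{6}
$$

By the monodromy theorem, $\Phi$ agrees near $1$ with a continuous homomorphism $\Gamma\to T$. By (5), this homomorphism agrees with $\sigma$ near $1$ in the connected group $\Gamma_I$, and therefore on all of $\Gamma_I$. Finally, $W$ generates the connected group $\Gamma$. Hence so does $\Gamma_{\rm loc}$, and the extension is unique. ∎

## 4. Existence and covariance

**Proof of Theorem 1(a).** For $g\in\Gamma_I$ put $\sigma(g)=\rho_I(\pi_0(g))$. As in [He, AGT], we first check that this is independent of $I$. Let $g\in\Gamma_I\cap\Gamma_J$.

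If $I\cap J$ is empty, then $g\in Z$ and $\pi_0(g)$ is a scalar. If $I\cap J$ is an interval, then $\rho_I$ and $\rho_J$ agree on $\mathcal A(I\cap J)$. Otherwise $I\cap J$ is a disjoint union of two intervals $K_1,K_2$. Let $g_1$ be a lift of the loop or diffeomorphism that agrees with $g$ on $K_1$ and is trivial elsewhere. Then $g=g_1g_2$ with $g_j\in\Gamma_{K_j}$, and $\rho_I$ and $\rho_J$ agree on each $\pi_0(g_j)\in\mathcal A(K_j)$.

By normality, $\sigma$ is a continuous homomorphism from each $\Gamma_I$ to the unitary group of $\mathcal H_\rho$. Proposition 2 gives $\pi_\rho$. The other assertions hold on $\Gamma_{\rm loc}$, which contains $Z$ and generates $\Gamma$. ∎

**Proof of Theorem 1(b).** First fix $I$. Choose $\chi$ equal to $1$ near $\bar I$ and supported in an interval $K$. For $g$ near $1$, let $g=ab$ be the $\chi$-cut.

The element $b$ is supported in an interval $J$ with $\bar J\cap\bar I=\emptyset$, so $U(b)$ commutes with every $x\in\mathcal A(I)$. Since $I\cup J$ lies in an interval, $U_\rho(b)$ commutes with $\rho_I(x)$. Also $gI=aI\subset K$. Thus both sides of (1) equal $\rho_K(U(a)xU(a)^*)$. This proves (1) for $g$ in a neighbourhood $W_I$ of $1$.

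Now fix $x\in\mathcal A(I)$ and define, for all $g\in\mathrm{Vir}$,
$$F(g)=U_\rho(g)^*\,\rho_{gI}\big(U(g)xU(g)^*\big)\,U_\rho(g).$$
The previous step gives $F(hg)=F(g)$ for $h\in W_{gI}$. So $F$ is locally constant, hence constant, which is (1).

If $g$ maps to the identity of $\mathrm{Diff}_+(S^1)$, then $U(g)$ is a scalar. By (1) and part (a), $U_\rho(g)$ lies in the centre of $\rho(\mathcal A)''$. It is therefore a scalar when $\rho$ is factorial. ∎

## 5. Positivity of energy

Call a strongly continuous unitary group $u_t=e^{itH}$ *positive* if $H\ge0$. By residues, $\int_{\mathbb R}(t+i)^{-2}e^{its}\,dt$ equals $0$ for $s\ge0$ and $2\pi se^{s}$ for $s<0$. So $u$ is positive exactly when
$$\int_{\mathbb R}(t+i)^{-2}u_t\,dt=0 .$$
It follows that normal representations preserve positivity. By dominated convergence, a strongly continuous unitary group that is a pointwise strong limit of a sequence of positive groups is positive.

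We follow Weiner's principle [We] that positivity should be carried from the vacuum to $\rho$ by localized operators. The next lemma supplies them. It is a group-level form of the quantum energy inequality of Fewster and Hollands [FH]. The idea of approximating by conjugates of rotations comes from [FH, We].

**Lemma 3.** *Let $k\in C^\infty(S^1,\mathbb R)$ vanish on some interval, and let $\phi_t\in\mathcal D$ be the flow of $k^2\partial_\theta$. Then $\phi_t$ lifts to a continuous one-parameter subgroup $v_t$ of $\mathrm{Vir}$ such that $U(v_t)$ is positive.*

*Proof.* The formula for $B$ shows that $B(\phi,\psi)=0$ whenever $\phi$, $\psi$ or $\phi\circ\psi$ is a rotation. In particular, $(0,R_t)$ is a one-parameter group lifting the rotations. So $U(0,R_t)=e^{it(L_0+m)}$ for some $m\in\mathbb R$.

Put $f=k^2$. For $\varepsilon>0$, let $\phi^\varepsilon_t$ be the flow of $(f+\varepsilon)\partial_\theta$. Define $h=h_\varepsilon\in\mathcal D$ by
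$$h(0)=0,\qquad h'=\frac{\lambda_\varepsilon}{f+\varepsilon},$$
where $\lambda_\varepsilon>0$ is fixed by $h(2\pi)=2\pi$. Then $\phi^\varepsilon_t=h^{-1}R_{\lambda_\varepsilon t}h$. Since $f$ vanishes on an interval, $\lambda_\varepsilon\to0$ as $\varepsilon\to0$.

Consider the one-parameter group
$$
v^\varepsilon_t=(0,h)^{-1}(0,R_{\lambda_\varepsilon t})(0,h)=(0,h^{-1})(0,R_{\lambda_\varepsilon t}h)=(\beta_\varepsilon(t),\phi_t^\varepsilon),
$$
where
$$
\beta_\varepsilon(t)=B(h^{-1},R_{\lambda_\varepsilon t}h)=\frac1{48\pi}\int_0^{2\pi}\log\big((\phi^\varepsilon_t)'\big)\,f'\,\frac{d\theta}{f+\varepsilon}.
$$
We have $\partial_t\log(\phi_t^\varepsilon)'=f'\circ\phi_t^\varepsilon$, and $\phi_t^\varepsilon$ preserves the measure $d\theta/(f+\varepsilon)$. Cauchy–Schwarz gives
$$
|\dot\beta_\varepsilon(t)|\le\frac1{48\pi}\int_0^{2\pi}\frac{(f')^2}{f+\varepsilon}\,d\theta\le\frac1{12\pi}\int_0^{2\pi}(k')^2\,d\theta .
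$$
Also $\beta_\varepsilon(0)=0$. By Arzelà–Ascoli, $\beta_\varepsilon$ converges locally uniformly to a continuous function $\beta$ along some sequence $\varepsilon\to0$. By smooth dependence of flows on parameters, $\phi^\varepsilon_t\to\phi_t$ in $\mathcal D$.

Along this sequence, $v_t^\varepsilon\to v_t:=(\beta(t),\phi_t)$, so $v_t$ is a continuous one-parameter subgroup. The groups $e^{-im\lambda_\varepsilon t}U(v_t^\varepsilon)$ are unitarily equivalent to $e^{it\lambda_\varepsilon L_0}$, hence positive. They converge strongly to $U(v_t)$, which is therefore positive. ∎

**Proof of Theorem 1(c).** Use the coordinate $y=\tan(\theta/2)$ on $(-\pi,\pi)$, so that $\partial_y=(1+\cos\theta)\partial_\theta$. Let $\tau_t,\delta_n\in M$ be the lifts of $y\mapsto y+t$ and $y\mapsto ny$ that fix $\theta=\pm\pi$.

Choose $k$ vanishing near $\theta=\pi$ and equal to $\sqrt2\cos(\theta/2)$ for $|\theta|\le\pi/2$. Then $k^2\partial_\theta=\partial_y$ for $|y|\le1$. Let $v_t$ be given by Lemma 3. All $v_t$ lie in one subgroup $\mathrm{Vir}_I$, so $U_\rho(v_t)=\rho_I(U(v_t))$ is positive.

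Fix $t$ and put
$$w_n=\tau_{-t}\,\delta_n\,v_{t/n}\,\delta_n^{-1}.$$
Each factor preserves $(-\pi,\pi)$. If $n\ge|t|+2$ and $|y|\le2$, then $v_{t/n}$ sends $y/n$ to $(y+t)/n$, so $w_n$ fixes $y$. Hence $w_n\in\mathrm{Vir}_J$ for all large $n$, where $J=S^1\setminus\{|y|\le1\}$.

Since $U(M)$ fixes $\Omega$,
$$\|U(w_n)\Omega-\Omega\|=\|U(v_{t/n})\Omega-\Omega\|\longrightarrow0 .$$
For large $n$, the unitaries $U(w_n)$ commute with $\mathcal A(J')$, for which $\Omega$ is cyclic. So $U(w_n)\to1$ strongly. By normality, $U_\rho(w_n)=\rho_J(U(w_n))\to1$ strongly. That is,
$$
U_\rho(\tau_t)=\lim_{n\to\infty}U_\rho(\delta_n)\,U_\rho(v_{t/n})\,U_\rho(\delta_n)^*\qquad\text{for every }t .
$$
Each group on the right is positive. Hence $U_\rho(\tau_t)=e^{itP}$ with $P\ge0$.

The last step is standard (cf. [Kö]). We have
$$2\partial_\theta=(1+\cos\theta)\partial_\theta+(1-\cos\theta)\partial_\theta,$$
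and the rotation by $\pi$ exchanges the two summands. Therefore
$$2L_0^\rho=P+e^{i\pi L_0^\rho}Pe^{-i\pi L_0^\rho}$$
on the smooth vectors of $U_\rho|_M$. These form a core for $L_0^\rho$, so $L_0^\rho\ge0$. ∎

**Proof of Theorem 1(d).** If $\gamma\in\Gamma_I$, then $g\cdot\gamma\in\Gamma_{gI}$, and (1) with $x=\pi_0(\gamma)$ gives
$$U_\rho(g)\pi_\rho(\gamma)U_\rho(g)^*=\pi_\rho(g\cdot\gamma).$$
Both sides are homomorphisms in $\gamma$, and $\Gamma_{\rm loc}$ generates $\Gamma$. So the relation holds for all $\gamma$. Positivity is part (c). ∎

## 6. Complements

### The statements in the form given in [AGT]

Let $s$ be a continuous local section of $\Gamma\to\Gamma/Z$, and let $c$ be the cocycle of the local multiplier representation $\pi_0\circ s$. Since $Z$ acts by the same scalars in $\pi_\rho$ and $\pi_0$, the map $\pi_\rho\circ s$ has the same cocycle. Hence, for any factorization $\gamma=\gamma_1\gamma_2\gamma_3$ with $\gamma_j$ near $1$ and supported in $I_j$,
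$$
\pi_\rho(s(\gamma))=c(\gamma_1,\gamma_2)^{-1}c(\gamma_1\gamma_2,\gamma_3)^{-1}\prod_{j=1}^3\rho_{I_j}\big(\pi_0(s(\gamma_j))\big).
$$
The right side is the map defined in [AGT, (4.1)]. It is thus independent of the factorization and is a local multiplier representation with cocycle $c$. This is [AGT, Theorem 4.2]. Theorem 1 gives its extension to a positive-energy representation of $\Gamma$ and the assertion about factorial $\rho$. This is [AGT, Theorem 5.1].

Diffeomorphism covariance is Theorem 1(b). When $\mathcal H_\rho=\mathcal H_{\rho'}=\mathcal H_0$, the covariance cocycle $z_\rho(g)=U(g)U_\rho(g)^*$ depends only on the image of $g$ in $\mathcal D$. For every intertwiner $V$ from $\rho$ to $\rho'$, Theorem 1(a) gives
$$
z_\rho(gh)=U(g)z_\rho(h)U(g)^*\,z_\rho(g),\qquad
z_{\rho'}(g)\,V=U(g)VU(g)^*\,z_\rho(g).
$$
These are the cocycle identity and the naturality property of [AGT, §5.3].

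### Loop groups need no monodromy

**Proposition 4.** *Let $G$ be any connected Lie group, and let $\Gamma$ be any topological central extension of $LG$ with a continuous local section. Then Proposition 2 and Theorem 1(a) hold for $\Gamma$. Moreover, $\Gamma=\Gamma^p\Gamma^q$, and (3) gives the extension on the whole group.*

*Proof.* Since $G$ is connected, the germ of a loop at a point is also the germ of a loop supported in an arbitrarily small neighbourhood of that point. So, for disjoint finite sets $E,F\subset S^1$, every $g\in\Gamma$ factors as $ab$ with $a$ trivial near $E$ and $b$ trivial near $F$. In particular, (3) defines $\Phi$ on all of $\Gamma$.

Suppose $g\in\Gamma^o$ for some point $o$. If $o=q$, then $\Phi(g)=\sigma(g)$ by definition. Otherwise take $E=\{p,o\}$ and $F=\{q\}$. Then $a,b\in\Gamma^o$, and again $\Phi(g)=\sigma(g)$. Thus $\Phi$ extends $\sigma$.

For arbitrary $g_1,g_2$, factor $g_1$ using $(E,F)=(\{p\},\{q,r\})$, and $g_2$ using $(E,F)=(\{p,r\},\{q\})$. Computation (6) shows that $\Phi$ is a homomorphism. The $\chi_1$-cut gives continuity at $1$, and uniqueness follows from $\Gamma=\Gamma^p\Gamma^q$. The proof of Theorem 1(a) is unchanged. ∎
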